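\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\title{Makanin-Razborov diagrams for limit groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Alibegovi\'c's theorem on $Hom(G,L)$, for $L$
a limit group. The case analysis of the shortening argument is replaced
by one linear estimate and by Bers's theorem on pants decompositions.
\end{abstract}

\section{Introduction}

To solve a system of equations over a group $L$ is to list the
homomorphisms to $L$ from a finitely generated group $G$. For free $L$
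this was done by Kharlampovich and Myasnikov \cite{km} and by Sela
\cite{sela}, following Makanin and Razborov. If $G$ is freely
indecomposable, every homomorphism can be adjusted by a modular
automorphism so that it factors through one of finitely many proper
quotients. Repeating this step produces the {\it Makanin-Razborov
diagram} of $G$.

Alibegovi\'c \cite{al} treated the case where $L$ is a limit group, that
is, a finitely generated fully residually free group. Now $G$ may embed
in $L$, and modular automorphisms must be supplemented by bending. These
moves generate an equivalence relation $\sim$ on $Hom(G,L)$. We give a
new proof of the main theorem of \cite{al}, in the following form.

\begin{thm}[Main Theorem]\label{mainthm}
Let $G$ be a finitely generated freely indecomposable group and $L$ a
limit group.
\begin{enumerate}
\item[(1)] There are proper quotients $G_1,\ldots,G_r$ of $G$ such that
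all but finitely many $\sim$-classes contain a homomorphism factoring
through some $G_i$. In particular, this holds for the class of every $f$
with $d_{[f]}$ sufficiently large.
\item[(2)] For each $D$, the homomorphisms $f:G\to L$ with nonabelian
image and $d_f\le D$ fall into finitely many conjugacy classes.
\end{enumerate}
\end{thm}

The proof in \cite{al} adapts the shortening argument of Rips and Sela
\cite{rs}. Long homomorphisms converge to a lamination, whose simplicial,
surface, thin and toral components are handled separately. The simplicial
case divides further according to the position of the leaves relative to
the cusps. Groves \cite{gr1,gr2} gave a second proof, for torsion-free
groups hyperbolic relative to abelian subgroups. It passes to a
tree-graded asymptotic cone, projects the flats to lines to get a tree
with trivial tripod stabilizers, and then shortens the interval exchange,
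axial and discrete parts, the last in several subcases. Later accounts of
shortening, such as \cite{wilton,gh}, keep the division by type of
component.

These arguments are delicate because they must shorten one part of the
action without lengthening the rest. We allow ourselves to lose a constant
factor. Lemma \ref{glue} says that, after twisting and bending, a
homomorphism is at most $C$ times as long as its restrictions to the
nonabelian vertex groups of a splitting. We apply it to the JSJ
decomposition of $G$, with the surfaces cut into pairs of pants. In a
limiting tree the rigid vertex groups fix points (Lemma \ref{tree}), and
the pants can be chosen to move points as little as we like (Lemma
\ref{pants}). So the value of $C$ does not matter. We never decompose the
tree, and we need no laminations, no control of tripod stabilizers and no
centrally located points.

Like both earlier proofs, ours relies on Rips theory and on the relative
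hyperbolicity of $L$. Rips theory enters once, through Guirardel's
approximation theorem, which we use as Guirardel and Levitt do in
\cite[Proposition A.28]{gl}. The limiting tree and the commutator argument
for its arc stabilizers are due to Bestvina \cite{be} and Paulin
\cite{pa}. Lemma \ref{pants} uses Thurston's device of bounding the area
of a surface built from hyperbolic triangles \cite[Chapter 8]{th}. Lemma
\ref{conj} is a cusped version of the classical linear bound on
conjugators in hyperbolic groups \cite{ly}. The easy part (2), and the
reduction to the case where $G$ is a limit group, are proved essentially
as in \cite{al}. Our contribution is the replacement of the shortening
step by Lemmas \ref{glue} and \ref{pants}.

Section \ref{back} contains the definitions and the results we quote, and
Section \ref{main} the proof. At two points the definition of $\sim$ in
\cite{al} must be read as it is used in the proof there, since the literal
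reading makes the theorem false; see Remark \ref{reading}.

\section{Background}\label{back}

A group is {\it freely indecomposable} if it is neither a nontrivial
amalgam nor an HNN extension over the trivial group. As usual, this
excludes $\Z$. The following facts are standard \cite{sela,bf}.

\begin{lemma}
In a limit group the following hold.
\begin{itemize}
\item[(L0)] The group is torsion-free and finitely presented.
\item[(L1)] Abelian subgroups are finitely generated.
\item[(L2)] A nontrivial element lies in only one maximal abelian
subgroup, and that subgroup is malnormal.
\item[(L3)] Two noncommuting elements freely generate a free group.
\end{itemize}
\end{lemma}

The noncyclic maximal abelian subgroups of $L$ are called {\it parabolic}.
They form finitely many conjugacy classes, and $L$ is hyperbolic relative
to them \cite{comb,da}. Thus $L$ acts properly and isometrically on a
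proper geodesic $\delta$-hyperbolic space $X$ with an invariant family of
disjoint open sets $B_P$, the {\it horoballs}. There is one for each
parabolic subgroup $P$, and its stabilizer is $P$. The complement $X_0$ of
the horoballs lies within some distance $R$ of the orbit of a point
$o\in X_0$.

Fix a finite generating set $S$ of $G$. For $g\in L$ and $f:G\to L$ put
\[ |g|=d(o,go),\qquad \|f\|=\max_{s\in S}|f(s)|,\qquad
d_f=\inf_{x\in X}\max_{s\in S}d(x,f(s)x), \]
and let $d_{[f]}$ be the infimum of $d_{f'}$ over $f'\sim f$. By
properness, a bound on $|g|$ or on $\|f\|$ leaves only finitely many
possibilities for $g$ or $f$.

\begin{lemma}\label{thick}
Suppose every element of $U\subset L$ moves $x\in X$ by at most $D$. Then
either $x\in B_P$ and $U\subset P$ for some parabolic subgroup $P$, or
there is $h\in L$ with $d(x,ho)\le D+R$ and $|h^{-1}uh|\le 3D+2R$ for all
$u\in U$.
\end{lemma}

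\begin{proof}
If the closed $D$-ball about $x$ meets $X_0$, the second alternative
follows from the triangle inequality. Otherwise this ball, being
connected, lies in one horoball $B_P$. For $u\in U$ the horoballs $uB_P$
and $B_P$ then share the point $ux$, so $u\in P$.
\end{proof}

\begin{prop}\label{finite}
Part (2) of Theorem \ref{mainthm} holds.
\end{prop}

\begin{proof}
The set $f(S)$ moves some point by at most $D+1$ and lies in no abelian
subgroup. By Lemma \ref{thick}, $f$ has a conjugate $f'$ with
$\|f'\|\le 3(D+1)+2R$.
\end{proof}

This argument works for every choice of $X$, including that of \cite{al}.
The first sentence of part (1) does not involve $X$, and it implies the
second for every $X$. So from now on we may take $X$ to be the cusped
Cayley graph of Groves and Manning \cite[Section 3]{gm}, with $o$ the
identity vertex. Then $|g|$ is a positive integer for $g\ne1$. Write
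$\tau(g)=\lim |g^n|/n$, so that $\tau(g)\le d(x,gx)$ for every $x$. We use
two standard properties of this space.
\begin{itemize}
\item[(X1)] There are representatives $P_1,\ldots,P_q$ of the conjugacy
classes of parabolic subgroups such that $B_{P_i}$ has frontier $P_io$.
For $a\in P_i$, the number $|a|$ is within a bounded factor of
$\log(1+|a|_{P_i})$, where $|a|_{P_i}$ is word length in a basis of $P_i$
\cite[Lemmas 3.10 and 3.26]{gm}.
\item[(X2)] A nontrivial element $g$ has $\tau(g)=0$ exactly when it lies
in a parabolic subgroup.
\end{itemize}
We also use three standard facts about isometries $a,b$ of a
$\delta$-hyperbolic space; see \cite[Chapters 9 and 10]{cdp} and
\cite{pa}. The constant $\kappa>0$ depends only on $\delta$.
\begin{itemize}
\item[(H1)] The midpoint of a geodesic from $x$ to $ax$ is moved at most
$\tau(a)+\kappa$ by $a$.
\item[(H2)] If $\tau(a)\ge\kappa$ and the geodesic line $\gamma$ joins the
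fixed points of $a$ at infinity, then $d(x,\gamma)\le d(x,ax)$ for all
$x$.
\item[(H3)] If $a$ and $b$ move both ends of a geodesic segment by at most
$\rho$, and the segment has length at least $20(\rho+\kappa)$, then
$[a,b]$ moves its midpoint by at most $\kappa$. (Away from the ends, $a$
and $b$ act on the segment as translations, up to an error $O(\delta)$.)
\end{itemize}

Next we recall the decomposition of $G$ by which the moves are defined.
Call a subgroup of $G$ {\it rigid} if it fixes a point whenever $G$ acts
on a simplicial tree with abelian edge stabilizers.

\begin{thm}[{Abelian JSJ decomposition; \cite{sela},
\cite[Theorem 9.5]{gl}}]\label{jsj}
A nonabelian freely indecomposable limit group $G$ is the fundamental
group of a finite graph $\Delta_G$ of finitely generated groups with the
following properties. Each edge joins an abelian vertex group to a
nonabelian one. Edge groups are nontrivial and rigid. A nonabelian vertex
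group is either rigid or the fundamental group of a compact surface with
$\chi<0$. In the second case the incident edge groups are the boundary
subgroups, one for each boundary component.
\end{thm}

In the terminology of \cite{gl}, $\Delta_G$ is given by the tree of
cylinders of an abelian JSJ tree. For abelian $G$ we let $\Delta_G$ be a
single vertex.

The {\it modular group} $Mod(G)$ is generated by inner automorphisms, Dehn
twists along edges of $\Delta_G$, and the natural extensions to $G$ of two
kinds of automorphism of a vertex group: those of an abelian vertex group
that fix the incident edge groups pointwise, and those induced by a
homeomorphism of a surface that fixes the boundary pointwise.

\begin{definition}[\cite{al}]
For a freely indecomposable limit group $G$, the relation $\sim$ is
generated by the following moves on $f:G\to L$.
\begin{itemize}
\item[(M1)] Replace $f$ by $f\alpha$, with $\alpha\in Mod(G)$.
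\item[(M2)] Follow $f$ by an inner automorphism of $L$.
\item[(M3)] If $f$ sends an abelian vertex group $A$ of $\Delta_G$ into a
parabolic subgroup, change $f$ on $A$, keeping its values on the incident
edge groups.
\item[(M4)] {\it Bending.} Take the one-edge splitting of $G$ given by an
edge of $\Delta_G$, or by a two-sided simple closed curve in one of its
surfaces. Suppose its edge group has nontrivial image in a parabolic
subgroup $P$, and let $z\in P$. For an amalgam, conjugate $f$ by $z$ on
one factor. For an HNN extension, multiply the image of the stable letter
by $z$.
\end{itemize}
If $G$ is not a limit group, no moves will be needed. We call $f$
{\it short} if it minimizes $\|f\|$ in its class.
\end{definition}

\begin{remark}\label{reading}
In the 2004 version of \cite{al} the moves are stated for the cyclic JSJ
decomposition, and curves in surfaces are not mentioned in (M4). The proof
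there, however, twists and bends along whichever abelian splitting the
limiting lamination provides. Groves \cite[Section 3]{gr2} explicitly
allows all abelian splittings. We allow only those listed above. The
following examples show that both the curves and the noncyclic edge groups
are necessary. Each gives infinitely many classes consisting entirely of
embeddings, and by Proposition \ref{finite} the numbers $d_{[f]}$ are then
unbounded. The examples are not used in the proof.
\end{remark}

\begin{example}
Let $G=F*_{\langle c\rangle}F'$ be the orientable genus two surface group,
split along a separating curve, and let
$L=G*_{\langle c\rangle}(\langle c\rangle\times\langle t\rangle)$. Let
$f_n$, $n\ge1$, be the identity on $F$ and conjugation by $t^n$ on $F'$.
Killing $t$ shows that $f_n$ is injective. Killing $c$ takes the images to
the pairwise nonconjugate subgroups $\Z^2*t^n\Z^2t^{-n}$ of
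$\Z^2*\Z^2*\langle t\rangle$. The JSJ decomposition of $G$ has no edges.
So without bending along curves only (M1) and (M2) apply, and the $f_n$
are inequivalent.
\end{example}

\begin{example}
Choose $w\in K=\Z^2*\Z$, not a proper power, such that $K$ has no free or
cyclic splitting relative to $w$; such elements exist by \cite{random}.
Double $K$ along $w$ and extend one copy of $\Z^2$ to
$\Z^3=\Z^2\times\langle t\rangle$. This gives a freely indecomposable limit
group $G=L=(\Z^3*\Z)*_{\langle w\rangle}K$. The amalgam is its cyclic JSJ
decomposition, since neither factor is a surface group or has a free or
cyclic splitting relative to $w$. Consider the embeddings $f_n$, $n\ge1$,
that send $t$ to $t^n$ and fix the double. As $w$ lies in no parabolic
subgroup, the only moves for this decomposition are (M1) and (M2). They
preserve the conjugacy class of $f_n(t)=t^n$, so the $f_n$ are
inequivalent.
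\end{example}

We quote two more theorems. Write $\ell(g)$ for translation length in an
$\R$-tree. An action on an $\R$-tree is {\it stable} if every arc contains
an arc all of whose subarcs have the same pointwise stabilizer. Arcs are
always nondegenerate.

\begin{thm}[Guirardel \cite{gu}]\label{approx}
Let a finitely presented group act minimally and stably on an $\R$-tree
$T$. Its length function is a pointwise limit of length functions of
actions on simplicial metric trees in which every edge stabilizer has a
normal subgroup that fixes an arc of $T$, with finitely generated free
abelian quotient.
\end{thm}

By a {\it pants decomposition} of a compact surface $\Sigma$ we mean a
family of disjoint annuli and M\"obius bands in its interior whose
complementary pieces are pairs of pants. Its {\it curves} are the boundary
circles of these annuli and bands. By the classification of surfaces,
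$\Sigma$ has finitely many pants decompositions up to homeomorphisms
fixing $\partial\Sigma$ pointwise.

\begin{thm}[Bers's theorem and the collar lemma]\label{bers}
For each compact surface $\Sigma$ with $\chi<0$ there is $m>0$ with the
following property. For every complete hyperbolic metric of finite area on
the interior of $\Sigma$, there is a pants decomposition each of whose
curves is homotopic to the core of an embedded annulus of conformal modulus
at least $m$.
\end{thm}

Indeed, Bers's theorem cuts the surface into pants along simple geodesics
of bounded length, and these have collars of definite width
\cite[Chapters 4 and 5]{bu}. Orientability is not needed (compare
\cite{bs}). To see this, remove the cusps and the collars of very short
geodesics. What is left has bounded geometry and bounded area, so it has a
triangulation with boundedly many edges of bounded length. Choosing a
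decomposition for each of the finitely many combinatorial types gives the
length bound. The collar lemma is applied in the orientation cover, and a
M\"obius collar becomes an annulus once its core is deleted.

\section{Proof of Main Theorem}\label{main}

It remains to prove part (1). It is enough to find a finite set
$\Omega\subset G\setminus\{1\}$ such that
\begin{itemize}
\item[$(*)$] all but finitely many classes contain a homomorphism that
kills an element of $\Omega$.
\end{itemize}
The quotients are then $G/\langle\!\langle g\rangle\!\rangle$ for
$g\in\Omega$.

If $G$ is not a limit group, choose $\Omega$ so that every homomorphism
from $G$ to a free group kills one of its elements. Every $f:G\to L$ then
does the same. Otherwise we could follow $f$ by a homomorphism from $L$ to
a free group that kills nothing in $f(\Omega)$.

The case $G=1$ is trivial. If $G=\Z^k$ with $k\ge2$, let $\Omega$ consist
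of one basis element. When $f(G)$ lies in a parabolic subgroup, (M3) makes
$f$ trivial. Otherwise $f(G)$ is cyclic, so $\ker f$ is a nontrivial
direct summand, and after (M1) it contains $\Omega$.

Henceforth $G$ is a nonabelian limit group. The first two lemmas bound a
homomorphism in terms of vertex groups. The last two make the vertex
groups small.

\begin{lemma}\label{conj}
There is a constant $C_0$ such that every maximal abelian subgroup of $L$
has a conjugate $M$ with the following properties. For all $1\ne a\in M$
and $g\in L$:
\begin{enumerate}
\item[(i)] $|zg|\le C_0|g^{-1}ag|$ for some $z\in M$;
\item[(ii)] $|a|\le C_0|g^{-1}ag|$;
\item[(iii)] $|a^j|\le C_0|a^k|$ whenever $0\le j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants depend only on the action of $L$ on $X$. Put $x=go$ and
$r=|g^{-1}ag|=d(x,ax)\ge1$. Property (i) says that $d(x,Mo)=O(r)$. It
implies (ii), because $a=(zg)(g^{-1}ag)(zg)^{-1}$.

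For a parabolic subgroup, let $M$ be the conjugate $P_i$ from (X1), which
gives (iii) at once. By (H1) and (X2), $a$ moves the midpoint $y$ of a
geodesic $[x,ax]$ by at most $\kappa$. Apply Lemma \ref{thick} to $\{a\}$
and $y$. In the first alternative $y\in B_M$, so $[x,y]$ meets the frontier
$Mo$. In the second, $d(y,ho)\le\kappa+R$, where $v=h^{-1}ah$ belongs to a
fixed finite set. By malnormality, for each $v\neq1$ the elements $h$ with
$hvh^{-1}\in M$ form at most one coset $Mh$. Hence $d(ho,Mo)=O(1)$. Either
way (i) holds.

Otherwise choose the conjugate $M=\langle u\rangle$ with $|u|$ least. By
(H1) and Lemma \ref{thick},
\[ |u|\le 3(\tau(u)+\kappa)+2R. \]
So only finitely many such $u$ have $\tau(u)\le1$, and by (X2) there is a
uniform bound $\tau(u)\ge\tau_0>0$. Therefore $|u|=O(\tau(u))$. It follows
that $\tau(b)\le|b|=O(\tau(b))$ for all $b\in M$, which gives (iii). It
also follows that $|u|=O(\tau(a))=O(r)$.

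Fix an integer $p\ge\kappa/\tau_0$, and let $\gamma$ be a geodesic line
joining the fixed points of $u$. By (H2), applied to $a^p$ and to $u^p$,
\[ d(x,\gamma)\le pr\qquad\text{and}\qquad
d(u^io,\gamma)\le p|u|\quad(i\in\Z). \]
The points $u^io$ run from one end of $\gamma$ to the other in steps of
length $|u|$. So every point of $\gamma$ is within $O(|u|)=O(r)$ of $Mo$,
and (i) follows.
\end{proof}

Choose a pants decomposition $\mathcal P$ of the surfaces in $\Delta_G$.
Refine $\Delta_G$ to a graph of groups $\Gamma$ by giving each pair of
pants, annulus and M\"obius band its own vertex. Every edge $e$ of
$\Gamma$ still joins an abelian vertex group $A$ to a nonabelian one $V$.
We view its group $E_e$ as a subgroup of $A$, and write $c\mapsto\bar c$
for the embedding in $V$. Fix an element $1\ne c_e\in E_e$ for each $e$,
and a finite generating set $S_V$ for each nonabelian $V$. For a pair of
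pants take $S_V=\{a,b\}$, where $a$, $b$ and $ab$ represent the three
boundary circles.

\begin{lemma}\label{glue}
Given these choices, there is a constant $C$ with the following property.
Let $D\ge1$, and let $f:G\to L$ kill no $c_e$. Suppose that, for each
nonabelian vertex group $V$ of $\Gamma$, the group $f(V)$ is nonabelian and
$f(S_V)$ moves some point $x_V\in X$ by at most $D$. Then $\|f'\|\le CD$
for some $f'\sim f$.
\end{lemma}

\begin{proof}
By Bass-Serre theory \cite{serre}, $f$ can be described by a homomorphism
$f_W:W\to L$ for each vertex group $W$ and an element $g_e\in L$ for each
edge, subject to
\begin{equation}\label{edge}
g_e^{-1}f_A(c)g_e=f_V(\bar c)\qquad(c\in E_e).
\end{equation}
Any such data define a homomorphism: an element of $G$ is a based loop in
$\Gamma$, and its image is the product read along the loop. Each $s\in S$
is a fixed loop. So it suffices to arrange that every $g_e$, and the image
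under $f_W$ of a fixed finite generating set of every $W$, has length
$O(D)$. Here implied constants are independent of $f$ and $D$.

The following changes of the data preserve the class of $f$.
\begin{itemize}
\item[(a)] Conjugate one $f_W$ and compensate in the adjacent $g_e$. This
at most conjugates $f$.
\item[(b)] Replace $g_e$ by $zg_e$, where $z$ lies in $f_A(E_e)$ or in a
parabolic subgroup containing $f_A(A)$. Up to conjugation this is a Dehn
twist or a bending, along an edge of $\Delta_G$ or a curve of $\mathcal P$.
\end{itemize}

{\it Nonabelian vertices.} By Lemma \ref{thick} and (a), we may assume that
$|f_V(s)|\le3D+2R$ for all $V$ and all $s\in S_V$. For each fixed $c$, the
right side of (\ref{edge}) now has length $O(D)$. The $f_V$ will not change
again.

{\it Edges.} Let $A$ be an abelian vertex group. By (a) we may assume that
$f_A(A)$ lies in a subgroup $M$ as in Lemma \ref{conj}. Let $e$ be an edge
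at $A$. By (\ref{edge}) and (ii), $|f_A(c)|=O(D)$ for each fixed
$c\in E_e$. By (i), applied to $f_A(c_e)\neq1$, there is $z\in M$ with
$|zg_e|=O(D)$. If $M$ is parabolic, replace $g_e$ by $zg_e$. If $M$ is
cyclic, write $f_A(c_e)=u^k$, where $u$ generates $M$ and $k>0$. By (iii),
\begin{equation}\label{small}
|u^j|=O(D)\qquad(0\le j<k).
\end{equation}
For one such $j$ the element $u^jz$ is a power of $f_A(c_e)$, and we
replace $g_e$ by $u^jzg_e$. In both cases the new $g_e$ has length $O(D)$.

{\it Abelian vertices.} Write $A=A'\oplus A''$, where $A'$ consists of the
elements having a positive power in the subgroup generated by the incident
edge groups. For fixed $a\in A'$, some positive power of $a$ is a fixed
product of elements of edge groups, so its image has length $O(D)$. By
(iii), $|f_A(a)|=O(D)$.

If $A''\ne1$, then $A$ is a vertex group of $\Delta_G$. When $M$ is
parabolic, use (M3) to make $f_A$ trivial on $A''$. When $M$ is cyclic,
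pick an edge $e$ at $A$. Precompose $f_A$ with the automorphism that fixes
$A'$ and multiplies each element of a fixed basis of $A''$ by a suitable
power of $c_e$, so that its image becomes one of the elements in
(\ref{small}). This is a move (M1). All the data now have length $O(D)$.
\end{proof}

Call a sequence $f_n:G\to L$ {\it stably injective} if each $g\ne1$ is
killed by only finitely many $f_n$. Suppose also that
$\lambda_n=\|f_n\|\to\infty$. Fix a nonprincipal ultrafilter; ``almost all
$n$'' will refer to it. The ultralimit $T$ of the pointed spaces
$(X,d/\lambda_n,o)$ is an $\R$-tree, and $G$ acts on it by
$g(x_n)=(f_n(g)x_n)$.

\begin{lemma}\label{tree}
Every finitely generated rigid subgroup of $G$ fixes a point of $T$.
\end{lemma}

\begin{proof}
We first show that arc stabilizers are abelian. Suppose that noncommuting
elements $a,b$ fix an arc with ends $(x_n)$ and $(y_n)$. Let $N$ be the
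number of $g\in L$ with $|g|\le3\kappa+2R$. By (L3), the elements $[a^j,b]$,
$1\le j\le N+1$, are pairwise noncommuting, and so are their images under
$f_n$ for large $n$. By (H3), for almost all $n$ these $N+1$ distinct
images move the midpoint of a geodesic $[x_n,y_n]$ by at most $\kappa$.
This contradicts both alternatives of Lemma \ref{thick}.

By (L1), ascending chains of arc stabilizers terminate, so the action is
stable. We may assume that $G$ fixes no point, and apply Theorem
\ref{approx} to the minimal invariant subtree. The approximating simplicial
trees have solvable edge stabilizers, which are abelian by (L3). An element
of a rigid subgroup has translation length $0$ in each of these trees,
hence in $T$. Finally, a finitely generated group of elliptic isometries of
an $\R$-tree has a fixed point, by Serre's lemma \cite{serre,cm}.
\end{proof}

\begin{lemma}\label{pants}
Let $\Sigma$ be a compact surface with $\chi<0$. Suppose $\pi_1\Sigma$ acts
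on an $\R$-tree $T$, and each boundary subgroup fixes a point. For every
$\varepsilon>0$ there is a pants decomposition of $\Sigma$ all of whose
curves $c$ satisfy $\ell(c)\le\varepsilon$.
\end{lemma}

\begin{proof}
View the interior of $\Sigma$ as a closed surface with punctures.
Triangulate it with the punctures among the vertices, using $\nu$
triangles, say. Lift the triangulation to the universal cover of the
punctured surface. The stabilizer of a vertex, ideal or not, is a boundary
subgroup or trivial. So there is an equivariant map $\phi$ from the
vertices to $T$. Let $T'$ be $T$ with its metric multiplied by a number
$\mu>0$.

Give each edge $vw$ the length $d_{T'}(\phi v,\phi w)+2$, and make each
triangle a compact hyperbolic triangle with these side lengths. This
defines a metric $\sigma$ on the surface, with cone points at the vertices.
Its area is at most $\pi\nu$, whatever the value of $\mu$.

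We extend $\phi$ to an equivariant map to $T'$ that does not increase
$\sigma$-lengths. The images of the vertices $v_1,v_2,v_3$ of a triangle
span a tripod, with legs of lengths $l_1,l_2,l_3\ge0$. The discs of radius
$l_i+1$ about the $v_i$ are mutually tangent. Send a point at distance
$s\le l_i+1$ from $v_i$ to the point of the $i$th leg at distance
$\min\{l_i,\,l_i+1-s\}$ from the center. Send the rest of the triangle to
the center. This map is $1$-Lipschitz. On a side it is constant on the
first and last unit intervals and isometric in between, so the maps on
adjacent triangles agree. Consequently every loop freely homotopic to a
curve $c$ has $\sigma$-length at least $\mu\ell(c)$.

By uniformization, $\sigma$ is conformal to a complete hyperbolic metric of
finite area on the punctured surface. Take the pants decomposition given by
Theorem \ref{bers}. Each of its curves $c$ is homotopic to the core of an
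annulus of modulus at least $m$ and $\sigma$-area at most $\pi\nu$. By the
length-area inequality, the infimum of the $\sigma$-lengths of the core
curves of this annulus is at most $\sqrt{\pi\nu/m}$. Thus
\[ \ell(c)\le\mu^{-1}\sqrt{\pi\nu/m}. \]
Since $\nu$ and $m$ do not depend on $\mu$, it suffices to take $\mu$
large.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Suppose that no finite set satisfies $(*)$. Exhausting $G\setminus\{1\}$ by
finite sets, we obtain a stably injective sequence of pairwise
inequivalent short homomorphisms $f_n$. They are distinct, so
$\lambda_n=\|f_n\|\to\infty$. Let $T$ be the limiting tree. By Lemma
\ref{tree}, every edge group and every rigid vertex group of $\Delta_G$
fixes a point of $T$.

For each $k\ge1$, Lemma \ref{pants} gives a pants decomposition
$\mathcal P_k$ of the surfaces in $\Delta_G$ whose curves have
$\ell\le1/k$. There are only finitely many topological types. So there is a
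decomposition $\mathcal P$ which, for infinitely many $k$, is carried to
$\mathcal P_k$ by a homeomorphism fixing the boundary. Let $\Gamma$ be the
refinement of $\Delta_G$ along $\mathcal P$, and let $C$ be the constant of
Lemma \ref{glue}. Now fix one of these $k$ with $k>2C$, and let
$\alpha\in Mod(G)$ be induced by the corresponding homeomorphism. (If there
are no surfaces, $\Gamma=\Delta_G$ and $\alpha$ is the identity.)

We claim that, for each nonabelian vertex group $V$ of $\Gamma$, the set
$\alpha(S_V)$ moves some point of $T$ by at most $1/k$. If $V$ is a rigid
vertex group of $\Delta_G$, then $\alpha(V)$ is conjugate to $V$ and fixes
a point. Otherwise $V$ comes from a pair of pants, and
$\alpha(S_V)=\{a,b\}$ with $\ell(a),\ell(b),\ell(ab)\le1/k$. Let $T_a$ and
$T_b$ be the axes or fixed sets of $a$ and $b$. If they meet, take a common
point. If not, take the point of $T_a$ nearest to $T_b$. It is moved
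$\ell(a)$ by $a$, and it is moved by $b$ a distance
\[ \ell(b)+2d(T_a,T_b)=\ell(ab)-\ell(a)\le1/k, \]
by the usual formula for $\ell(ab)$ \cite{cm}. This proves the claim.

Hence, for almost all $n$, each set $f_n\alpha(S_V)$ moves some point of
$X$ by at most $D=2\lambda_n/k$, and $D\ge1$. By stable injectivity, for
large $n$ the map $f_n\alpha$ kills no $c_e$, and each $f_n\alpha(V)$ is
nonabelian. Lemma \ref{glue} then gives $f'\sim f_n\alpha\sim f_n$ with
\[ \|f'\|\le\frac{2C}{k}\,\lambda_n<\|f_n\|. \]
This is impossible, because $f_n$ is short.
\end{proof}

\begin{remark}
The Makanin-Razborov diagram is obtained from Theorem \ref{mainthm} by
iteration. The process stops because there is no infinite sequence of
proper epimorphisms between limit groups. We have nothing to add to this
step, for which see \cite[Section 3]{al} and \cite{bf}.
\end{remark}

\end{document}
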